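\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\SLt}{\widetilde{\mathbb{SL}}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Sol}{\mathrm{Sol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\vol}{vol}

\title[Coverings and the signature of decomposable $4$-manifolds]{Coverings and the signature of geometrically decomposable aspherical $4$-manifolds}
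\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Di Cerbo and Golla that geometrically decomposable aspherical $4$-manifolds satisfy
\[
\chi\geq 3|\sigma|,
\]
with equality for some non-geometric manifolds of non-zero signature. The proof uses no $\eta$-invariants, no index theory on open manifolds, and no explicit curvature computations. Equality is attained by a manifold with two pieces, $\chi=3$, and $\sigma=1$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Singer's conjecture on $L^2$-Betti numbers predicts that the Euler characteristic and the signature of a closed, oriented, aspherical $4$-manifold satisfy $\chi\ge|\sigma|$; see~\cite[Chapter~11]{Luc02}. For the manifolds that can be cut into geometric pieces, as defined by Hillman~\cite{Hil02}, Di Cerbo and Golla found the optimal bound.

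\begin{theorem}[{\cite[Theorem~1.1]{DG23}}]\label{Tmain}
Every closed, oriented, aspherical $4$-manifold $M$ with a geometric decomposition satisfies
\begin{equation}\label{Emain}
\chi(M)\ge 3|\sigma(M)|.
\end{equation}
Equality holds for some such $M$ that are not geometric and have $\sigma(M)\neq0$.
\end{theorem}

The geometric case goes back to Wall and Kotschick~\cite{Wal86,Kot92}. In the general case, the proof in~\cite{DG23} writes $\chi$ and $\sigma$ as curvature integrals over the pieces, using the Gauss--Bonnet theorem of Cheeger and Gromov and the index theorem of Dai and Wei for fibred cusps~\cite{DW07}. The integrals are then evaluated. This takes Mumford's proportionality theorem~\cite{Mum77} for the geometry $\IH^2(\IC)$, and a computer calculation for $\IF^4$.

In this paper, we give a proof that needs none of these four ingredients. The signature of a manifold with boundary is additive under gluing, but it is not multiplicative under finite covers. We replace it by a relative Pontryagin number $p$ that has both properties. Then $p$ vanishes on every piece that is finitely covered by a manifold with a self-covering of degree other than $1$. Reflecting a factor or doubling a torus fibre provides such a map for all but three kinds of pieces. These three are locally symmetric, and a cut-off shows that $(\chi,|p|)$ is a positive multiple of its value on $S^4$, $\IC\IP^2$, or $S^2\times S^2$.

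Besides the standard description of the pieces, we use Novikov additivity, the signature and Gauss--Bonnet theorems for \emph{closed} manifolds, and classical rigidity theorems for $3$-manifolds. The argument includes products of two cusped surfaces, whose ends are not fibred cusps in the sense of~\cite{DW07}.

For the equality, we follow the idea of~\cite{DG23} of closing up complex-hyperbolic cusps with $\IF^4$-pieces. With the congruence subgroup $\Gamma(3)$, one piece of each kind is enough, and we obtain every pair $(\chi,\sigma)=(3k,k)$ with $k\ge1$.

The tools have a long history. Relative Pontryagin numbers of framed cusps appear in Hirzebruch's work~\cite{Hir73}; see Kirby and Melvin~\cite{KM99} for their behaviour under covers. Lemma~\ref{Lsymmetric} is a form of Hirzebruch proportionality, and its proof is in the spirit of Harder~\cite{Har71} and of Cheeger and Gromov~\cite{CG85}. Lemma~\ref{Lcylinder} uses the mechanism of Bott's vanishing theorem~\cite{Bot70}, and is an elementary counterpart of the topological invariance of limiting $\eta$-invariants~\cite{CG85,Ron93}. Finally, a remark in~\cite[Section~3]{DG23} suggests shrinking the torus fibres of an $\IF^4$-piece; our doubling map is a topological version of this.

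\section{Geometric pieces and connections on their cusps}\label{Scusps}

A \emph{geometric decomposition} of $M$ is a finite family of disjoint, closed, two-sided hypersurfaces such that each component of the complement is homeomorphic to a finite-volume quotient $\Gamma\backslash X$ of a $4$-dimensional geometry $X$. Truncating the ends of $\Gamma\backslash X$ gives a compact smooth manifold $W$, which we call a \emph{piece}. Its boundary components are its \emph{cusps}. The pieces of $M$ are oriented by $M$. An $\IH^2\times\IH^2$-piece is \emph{reducible} if it is finitely covered by a product of two surfaces (with corners rounded).

\begin{theorem}[Hillman, {\cite[Theorem~7.2 and its proof]{Hil02}}]\label{THillman}
If $M$ is aspherical and the family of hypersurfaces is non-empty, then each piece has one of the geometries
\[
\IH^3\times\IE^1,\quad \IH^2\times\IE^2,\quad \SLt\times\IE^1,\quad \IF^4,\quad \IH^4,\quad \IH^2(\IC),\quad \IH^2\times\IH^2.
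\]
Its cusps are flat, $\Nil$-, or $\Sol$-manifolds, unless it is a reducible $\IH^2\times\IH^2$-piece.
\end{theorem}

We call a connection on the tangent bundle of a closed oriented $3$-manifold $S$ \emph{admissible} if it is of one of the following two types.
\begin{enumerate}
\item[(a)] There is an identification $S=\Lambda\backslash N$ for which it is the flat connection making left-invariant vector fields parallel. Here $N$ is $\IR^3$, $\Nil$, or $\Sol$, and the subgroup $\Lambda$ of the affine group $N\rtimes\Aut(N)$ is a finite extension of a lattice of $N$.
\item[(b)] It is the Levi-Civita connection of a metric that is flat near a (possibly empty) disjoint union $T$ of totally geodesic tori and Klein bottles. We require that $S$ cut along $T$ be Seifert fibred over orbifolds of negative Euler characteristic, that the metric be locally the product of a surface and the fibre, and that the fibres from the two sides of $T$ be transverse.
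\end{enumerate}
Admissible connections pull back to admissible connections under finite covers.

Every cusp in Theorem~\ref{THillman} has an admissible connection. Flat, $\Nil$-, and $\Sol$-manifolds have one of type (a). A reducible piece $W$ is the quotient of a product $F_1\times F_2$ of truncated hyperbolic surfaces by a finite group of isometries. Truncate along horocycles of equal length, and make the metrics cylindrical in the same way near each of them. The induced metrics on $\partial F_1\times F_2$ and $F_1\times\partial F_2$ then fit together and descend to $\partial W$. This gives a connection of type (b), with $T$ the image of $\partial F_1\times\partial F_2$.

For a linear connection $\nabla$ with curvature $\Omega$, we write $p_1(\nabla)=-\frac1{8\pi^2}\tr(\Omega\wedge\Omega)$. The next lemma says that this form cannot tell admissible connections apart.

\begin{lemma}\label{Lcylinder}
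Let $A_0$ and $A_1$ be admissible connections on $S_0$ and $S_1$, and let $h\colon S_0\to S_1$ be a homotopy equivalence. There are a diffeomorphism $f\colon S_0\to S_1$ with $\deg f=\deg h$ and a connection $\nabla$ on the pull-back of $TS_0$ to $S_0\times[0,1]$, equal to $A_0$ and $f^*A_1$ near the two ends, such that $p_1(\nabla)=0$.
\end{lemma}

\begin{proof}
The two connections have the same type, since the fundamental group is virtually solvable in type (a) and not in type (b). In type (a), every homotopy equivalence is homotopic to an affine diffeomorphism $f$. This is Bieberbach's theorem, as extended to $\Nil$ and $\Sol$ by Auslander and Lee; see~\cite{Lee95}. Then $f^*A_1=A_0$, and we take $\nabla=A_0$.

In type (b), $S_i$ is Haken and $T_i$ is its geometric decomposition. We use three classical facts: homotopy equivalences of closed Haken manifolds are homotopic to diffeomorphisms~\cite{Wal68}; the geometric decomposition is unique up to isotopy~\cite{NS97}; and so is the Seifert fibration of a Haken manifold with hyperbolic base~\cite[Chapter~VI]{Jac80}.

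By the first two, $h$ is homotopic to a diffeomorphism $f$ with $f(T_0)=T_1$. After an isotopy, $f$ is affine on $T_0$ and on a closed tubular neighbourhood $U$ of $T_0$. By the third, the restriction of $f$ to the exterior of $U$ is isotopic to a fibre-preserving diffeomorphism $f'$. In particular, the affine map $f|_U$ preserves the slopes of the fibres, hence the fibres themselves. On the tori $\partial U$, the straight-line homotopy from $f$ to $f'$ consists of fibre-preserving diffeomorphisms. Using it to join $f|_U$ to $f'$ across a collar, we may assume that $f$ is affine on $U$ and fibre-preserving off $T_0$.

Now let $\nabla=A_0+\lambda\,(f^*A_1-A_0)$, where $\lambda\colon[0,1]\to[0,1]$ is $0$ near $0$ and $1$ near $1$. Over $U$ the connections $A_0$ and $f^*A_1$ agree and are flat, so $\nabla$ is flat. Off $T_0$ both preserve the line field $\ell$ tangent to the fibres. Hence $p_1(\nabla)$ is the sum of the Pontryagin forms of the connections induced on $\ell$ and on $TS_0/\ell$. On $\ell$, both $A_0$ and $f^*A_1$ are flat, so they differ by a closed $1$-form $\alpha$, and the curvature $d\lambda\wedge\alpha$ of $\nabla$ has square zero. On $TS_0/\ell$, both are locally pulled back from the base surface $B$, so $\nabla$ is pulled back from $B\times[0,1]$, where all $4$-forms vanish.
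\end{proof}

\section{Relative Pontryagin numbers and Euler characteristics}\label{Sinequality}

Let $W$ be a piece. We call a connection $\nabla$ on $TW$ \emph{admissible} if, on a collar, it is the pull-back of $A\oplus d$, where $A$ is admissible on each cusp and $d$ is the trivial connection. Here $TW$ is identified over the collar with the pull-back of $T\partial W\oplus\IR$, in any way that along $\partial W$ is the identity on $T\partial W$ and makes $1\in\IR$ point outwards. Such connections exist by a partition of unity. We set
\[
p(W)=\int_W p_1(\nabla).
\]

\begin{proposition}\label{Padditive}
The number $p(W)$ does not depend on the admissible connection. Moreover:
\begin{enumerate}
\item if $W'\to W$ is a finite covering of degree $d\in\IZ$, counted with sign, then $p(W')=d\cdot p(W)$;
\item if $W_1,\dots,W_n$ are the pieces of an aspherical $M$, then
\[
\chi(M)=\sum_i\chi(W_i),\qquad 3\sigma(M)=\sum_i p(W_i).
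\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V$ be a disjoint union of pieces whose cusps are paired by orientation-reversing homotopy equivalences, and let $\nabla$ be any admissible connection on $V$. Join each pair by the cylinder of Lemma~\ref{Lcylinder}, adding a trivial line to the bundle on it. We obtain a closed oriented manifold $Z$ and a connection on $TZ$ that extends $\nabla$ and has zero Pontryagin form on the cylinders. The signature theorem and Novikov additivity give
\begin{equation}\label{Eglue}
\int_V p_1(\nabla)=3\sigma(Z)=3\sigma(V).
\end{equation}
Taking $V=W\sqcup-W$, with a different connection on each copy, shows that $p(W)$ is well defined. Then (1) follows by pulling back a connection.

For (2), take $V=\bigsqcup W_i$. Each side of a hypersurface is an end of the interior of $V$, and comparing the two product structures on this end gives an oriented homotopy equivalence between the hypersurface and a cusp. So the cusps are paired as required for~\eqref{Eglue}. Finally, $\chi$ and $\sigma$ are additive and depend only on the interiors of the pieces, so that $\chi(M)=\chi(V)$ and $\sigma(M)=\sigma(V)$.
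\end{proof}

It remains to see that $\chi(W)\ge|p(W)|$ for each piece. This takes two lemmas.

\begin{lemma}\label{Lcover}
Let $W$ be a piece with non-empty boundary, of type $\IH^3\times\IE^1$, $\IH^2\times\IE^2$, $\SLt\times\IE^1$, $\IF^4$, or reducible $\IH^2\times\IH^2$. Then $p(W)=0$ and $\chi(W)\ge0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{Padditive}(1), we may pass to finite covers, and $p(W)=0$ as soon as $W$ has a self-covering of degree $d\neq1$. A product of two hyperbolic surfaces has $\chi>0$, and reflecting one factor gives $d=-1$.

Each of the other four geometries $X$ fibres over $\IH^3$ or $\IH^2$, with Euclidean fibres that are the orbits of the radical $R$ of $G=\Isom_0(X)$. Since $G/R$ has no compact factor, a lattice of $G$ meets $R$ in a lattice and projects to a lattice of $G/R$~\cite[Corollary~8.28]{Rag72}. We may assume that the projection is torsion-free. Then $W$ is a flat principal circle bundle over a $3$-manifold, or a $T^2$-bundle over a surface with boundary. In both cases $\chi(W)=0$.

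The circle bundle has torsion Euler class, so it becomes a product in a finite cover, and reflecting the circle gives $d=-1$. The base of the $T^2$-bundle retracts to a graph, so its structure group reduces to $GL_2(\IZ)$, and multiplication by $2$ on the fibres gives $d=4$.
\end{proof}

For the remaining pieces, we recall the standard form of the ends. Identify $X$ with a solvable group $N\rtimes\IR$ with a left-invariant metric, and let $r$ be the projection to $\IR$. Every end is isometric to $\Lambda\backslash\{r\ge0\}$, where $\Lambda$ is as in (a) and acts by left translations composed with isometric automorphisms preserving $r$. For $\IH^4$ and $\IH^2(\IC)$, the level sets of $r$ are horospheres, and $N$ is $\IR^3$ and $\Nil$, respectively~\cite{Ebe80}. A non-uniform irreducible lattice of $\IH^2\times\IH^2$ is commensurable with a Hilbert modular group~\cite{Mar91}. In this case $N=\Sol$ consists of the maps $(z_1,z_2)\mapsto(az_1+b_1,a^{-1}z_2+b_2)$, and $\IR$ dilates both upper half-planes equally~\cite[Section~1]{Hir73}.

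\begin{lemma}\label{Lsymmetric}
Let $W$ be a piece of type $\IH^4$, $\IH^2(\IC)$, or $\IH^2\times\IH^2$, in the last case irreducible or closed. Then $(\chi(W),|p(W)|)$ is a positive multiple of $(2,0)$, $(3,3)$, or $(4,0)$, respectively.
\end{lemma}

\begin{proof}
Let $\nabla$ be the Levi-Civita connection of $Y=\Gamma\backslash X$. On each end, let $D$ be the flat connection making the left-invariant fields of $N\rtimes\IR$ parallel. Fix a smooth function $\varphi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $t>0$, define a metric connection on $Y$ by
\[
\nabla^t=D+\varphi(r-t)(\nabla-D)
\]
on the ends, and by $\nabla^t=\nabla$ elsewhere. It is flat for $r\ge t+1$. A left-invariant frame shows that it is admissible on the truncation $W$ of $Y$ at $r=t+2$, with parallel unit normal. In particular, it doubles to a metric connection on the double of $W$, which has Euler characteristic $2\chi(W)$. Writing $e$ for the Euler form, we get
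\[
\chi(W)=\int_Ye(\nabla^t),\qquad p(W)=\int_Yp_1(\nabla^t).
\]
Left translations preserve $\nabla$, $D$, and the metric, and shift $r$ by constants. So on the ends the norm of the curvature of $\nabla^t$ is a fixed continuous function of $r-t$, locally constant outside $[0,1]$. The integrands are therefore bounded independently of $t$. As $Y$ has finite volume, we may let $t\to\infty$ and replace $\nabla^t$ by $\nabla$.

The curvature tensor of $X$ is the negative of that of its compact dual $X^*$, which is $S^4$, $\IC\IP^2$, or $S^2\times S^2$. Since $e$ and $p_1$ are quadratic in the curvature,
\[
\big(\chi(W),|p(W)|\big)=\frac{\vol(Y)}{\vol(X^*)}\big(\chi(X^*),3\sigma(X^*)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Inequality~\eqref{Emain}]
If the family of hypersurfaces is non-empty, Theorem~\ref{THillman} and the two lemmas give $\chi(W_i)\ge|p(W_i)|$ for every piece. By Proposition~\ref{Padditive},
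\[
\chi(M)=\sum_i\chi(W_i)\ge\Big|\sum_ip(W_i)\Big|=3|\sigma(M)|.
\]
Otherwise $M$ is geometric, with contractible model $X$. If $X$ is one of the three spaces of Lemma~\ref{Lsymmetric}, we are done. If not, then $X$ has a Euclidean factor or is a solvable Lie group whose isometries are affine, since $\IF^4$ has no closed quotients~\cite[Chapter~7]{Hil02}. The Levi-Civita connection in the first case, and the flat left-invariant connection in the second, has $e=p_1=0$. Hence $\chi(M)=\sigma(M)=0$.
\end{proof}

\section{A non-geometric $4$-manifold with $\chi=3$ and $\sigma=1$}\label{Sequality}

We glue two pieces, each bounded by four copies of the circle bundle over $T^2$ with Euler number $\pm3$.

The first is a triple cover of Hirzebruch's ball quotient, as in~\cite[Section~4]{DG21}. Let $\zeta=e^{\pi i/3}$ and $E=\IC/\IZ[\zeta]$, and blow up $E\times E$ at the origin. The curves $w=0$, $z=0$, $w=z$, and $w=\zeta z$ become four disjoint tori of self-intersection $-1$. Their complement is a complex-hyperbolic surface of finite volume with $\chi=1$~\cite{Hir84,Hol86}. Consider the homomorphism $\pi_1(E\times E)=\IZ[\zeta]^2\to\IZ/3\IZ$ given by
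\[
(a+b\zeta,\ a'+b'\zeta)\longmapsto a+a'.
\]
It is non-zero on $(1,0)$, $(0,1)$, $(1,1)$, and $(1,\zeta)$. So in the associated triple cover of the blow-up, the preimage of each torus is a single torus of self-intersection $-3$. Removing tubular neighbourhoods of these leaves an $\IH^2(\IC)$-piece $H$ with $\chi(H)=3$. Its four cusps are copies of the same oriented circle bundle.

The second piece $F$ is the truncation of $(\IZ^2\rtimes\Gamma(3))\backslash\IF^4$. Here $\IF^4=\IR^2\times\IH^2$ with its action of $\IR^2\rtimes SL_2(\IR)$, and $\Gamma(3)<SL_2(\IZ)$ is the torsion-free group of matrices congruent to the identity modulo $3$. Thus $F$ is a $T^2$-bundle over the truncated modular curve of level $3$, which has four cusps, and $\chi(F)=0$. The stabiliser of $\infty$ is generated by $\left(\begin{smallmatrix}1&3\\0&1\end{smallmatrix}\right)$, so the corresponding cusp of $F$ is a circle bundle over $T^2$ with Euler number $\pm3$. The other three are copies of it as oriented manifolds, because $SL_2(\IZ)$ acts on $F$ preserving the orientation and permutes the cusps transitively.

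Hence, for one of the two orientations of $F$, we can form a closed oriented manifold $M_1=H\cup_\partial F$. The dual graph of this decomposition contains a cycle, so $\pi_1(M_1)$ surjects onto $\IZ$. Let $M_k$ be the associated $k$-fold cyclic cover. The following proposition completes the proof of Theorem~\ref{Tmain}.

\begin{proposition}\label{Pequality}
For every $k\ge1$, the manifold $M_k$ is aspherical, geometrically decomposable, and not geometric, and $\chi(M_k)=3|\sigma(M_k)|=3k$.
\end{proposition}

\begin{proof}
The pieces $H$ and $F$ are aspherical, with aspherical and $\pi_1$-injective cusps. By Whitehead's theorem on such unions, $M_1$ is aspherical and the cusp groups inject in $\pi_1(M_1)$. Proposition~\ref{Padditive} and Lemmas~\ref{Lcover} and~\ref{Lsymmetric} give
\[
3|\sigma(M_1)|=|p(H)|=\chi(H)=\chi(M_1)=3.
\]
Asphericity and the decomposition lift to $M_k$, and both invariants are multiplied by $k$.

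We saw in the proof of~\eqref{Emain} that a closed aspherical geometric $4$-manifold with $\sigma\ne0$ is complex-hyperbolic. By Preissmann's theorem, its fundamental group does not contain $\IZ^2$. The cusp groups of $M_k$ do, so $M_k$ is not geometric.
\end{proof}

\begin{remark}
The signature of $M_1$ can also be found from Novikov additivity alone. The piece $H$ is the exterior of four tori of negative self-intersection in an Abelian surface blown up three times, so $\sigma(H)=-3+4=1$. The piece $F$ is the exterior of the four $I_3$-fibres in the rational elliptic surface of the Hesse pencil, so $\sigma(F)=\pm(-8+4\cdot2)=0$.
\end{remark}

\end{document}
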